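\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\title{Hamilton cycles in highly connected regular oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every $t$, we determine asymptotically the smallest degree that forces a Hamilton cycle in a strongly $t$-connected regular oriented graph of order $n$. It equals $n/4$, $3n/14$, $n/5$, $3n/17$ and $n/6$ for $t\in\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8\}$ and $\{9,10\}$ respectively, and $3n/20$ for all $t\ge11$. This gives an asymptotic solution to the oriented version of the Bollob\'as--H\"aggkvist problem, posed by Lo, Patel and Y\i ld\i z. They also asked whether degree $n/6$ suffices for strongly well-connected regular oriented graphs. We show that it does not, and that the correct threshold is $3n/14$.

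We solve the corresponding problem for digraphs as well. In particular, every large strongly $5$-connected regular digraph of degree at least $(1/4+o(1))n$ is Hamiltonian, and neither $5$ nor $1/4$ can be lowered.

The proofs rest on an exact form of a method of Letzter, Methuku and Sudakov for balancing expanders. It reduces Hamiltonicity to a question about Eulerian multidigraphs with a bounded number of vertices.
\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} in a graph or digraph is a (directed) cycle through all of its vertices. Deciding whether one exists is NP-complete, and much of the work on Hamilton cycles concerns degree conditions that guarantee one. Dirac~\cite{Dirac} proved in 1952 that minimum degree $n/2$ suffices in a graph of order $n\ge3$. Ghouila-Houri~\cite{GH} proved the analogue for digraphs. For large \emph{oriented graphs}, that is, digraphs without cycles of length two, Keevash, K\"uhn and Osthus~\cite{KKO} showed that it is enough for all in- and out-degrees to be at least $(3n-4)/8$. All three bounds are sharp.

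Smaller degrees suffice if the graph is regular and somewhat connected. In the 1970s, Bollob\'as~\cite{Bol} and H\"aggkvist (see~\cite{Jac80}) conjectured that every $t$-connected $d$-regular graph on at most $(t+1)d$ vertices is Hamiltonian. Jackson~\cite{Jac80} proved this for $t=2$. Jung~\cite{Jung}, and Jackson, Li and Zhu~\cite{JLZ}, disproved it for $t\ge4$, by finding non-Hamiltonian $d$-regular graphs with about $4d$ vertices and arbitrarily large connectivity. Finally, K\"uhn, Lo, Osthus and Staden~\cite{KLOS1,KLOS2} proved the case $t=3$ for large graphs. So for graphs the critical ratio between order and degree is $2$, $3$ and $4$ when $t=1$, $t=2$ and $t\ge3$ respectively. In this paper we find the critical ratios for oriented graphs and for digraphs.

\subsection{Regular oriented graphs}

A digraph is \emph{$d$-regular} if all its in- and out-degrees equal $d$. It is \emph{strongly $t$-connected} if it has more than $t$ vertices and remains strongly connected whenever fewer than $t$ vertices are deleted. The following result confirms a 1981 conjecture of Jackson~\cite{Jac81} for large orders.

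\begin{theorem}[Lo, Patel and Y\i ld\i z~\cite{LPY2}]\label{thm:LPY}
Every $d$-regular oriented graph of sufficiently large order $n\le4d+1$ is Hamiltonian.
\end{theorem}

Two disjoint regular tournaments show that this is sharp, and one expects connectivity to help. K\"uhn and Osthus~\cite{KOsurvey} conjectured that $n\le6d$ suffices for strongly $2$-connected oriented graphs (see also~\cite{KLOS1}). Lo, Patel and Y\i ld\i z~\cite{LPY1} disproved this with examples on $4d+O(1)$ vertices, and proposed a condition that excludes those examples. A digraph is \emph{strongly well-connected} if, for every partition $\{X,Y\}$ of its vertices with $|X|,|Y|\ge2$, it has two vertex-disjoint edges, one from $X$ to $Y$ and one from $Y$ to $X$. In the concluding section of~\cite{LPY1} they raised the following two problems.

\begin{prob}[Lo, Patel and Y\i ld\i z~\cite{LPY1}]\label{prob:BH}
For each $t\ge3$, determine the smallest $d$ for which every strongly $t$-connected $d$-regular oriented graph of order $n$ is Hamiltonian.
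\end{prob}

\begin{prob}[Lo, Patel and Y\i ld\i z~\cite{LPY1}]\label{prob:well}
Is every strongly well-connected $d$-regular oriented graph of order $n\le6d$ Hamiltonian?
\end{prob}

By orienting the graphs of~\cite{Jung,JLZ}, they observed that the answer to Problem~\ref{prob:BH} is at least about $n/8$ for every $t$. We know of no upper bound better than the one in Theorem~\ref{thm:LPY}. Our main result solves Problem~\ref{prob:BH} asymptotically for all $t$. Define $f(t)$ and $g(t)$ by the following table.
\[
\begin{array}{c|cccccc}
t & 1,2 & 3,4 & 5,6 & 7,8 & 9,10 & \ge11\\ \hline
f(t) & 4 & 14/3 & 5 & 17/3 & 6 & 20/3\\
g(t) & 2 & 3 & 4 & 4 & 4 & 4
\end{array}
\]

\begin{theorem}\label{thm:oriented}
For every $t\ge1$ and $\eps>0$ there is $n_0$ such that every strongly $t$-connected $d$-regular oriented graph of order $n$, where $n_0\le n\le(f(t)-\eps)d$, is Hamiltonian. On the other hand, for every large $d$ divisible by $3$, there is a non-Hamiltonian strongly $t$-connected $d$-regular oriented graph of order at most $f(t)d+20$.
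\end{theorem}

Thus the critical ratio takes six values and reaches its last one at $t=11$. It never reaches the value $8$ suggested by the undirected problem. The same proof gives a negative answer to Problem~\ref{prob:well}, together with the correct constant.

\begin{theorem}\label{thm:well}
For every $\eps>0$ there is $n_0$ such that every strongly well-connected $d$-regular oriented graph of order $n$, where $n_0\le n\le(14/3-\eps)d$, is Hamiltonian. The constant $14/3$ cannot be increased.
\end{theorem}

Let us indicate where these numbers come from. A dense regular digraph splits into a few pieces with few edges between them. A piece may in turn consist of several \emph{classes}, each of which a Hamilton cycle must enter and leave equally often. An oriented piece needs about $2d$ vertices to hold one class, about $8d/3$ to hold two, and about $sd$ to hold $s\ge3$. We show that two pieces with $k\le6$ classes in total can be joined so that the result is strongly $(2k-2)$-connected and not Hamiltonian, whereas strong $(2k-1)$-connectivity forces a Hamilton cycle. This accounts for the first five values of $f$. The last one comes from an obstruction with three pieces.

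\subsection{Regular digraphs}

K\"uhn and Osthus~\cite{KOsurvey} also conjectured that every strongly $2$-connected $d$-regular digraph of order $n\le3d$ is Hamiltonian. Lo, Patel and Y\i ld\i z~\cite{LPY1} disproved this too, but showed that $n\le(3-\eps)d$ suffices for large strongly well-connected digraphs. Every strongly $3$-connected digraph is strongly well-connected. Indeed, delete the ends of an edge from $Y$ to $X$, and find an edge from $X$ to $Y$ in what remains. So their result gives the first assertion below for $t\in\{3,4\}$, while for $t\le2$ it follows from~\cite{GH}. We show that the ratio $3$ can be exceeded precisely when $t\ge5$.

\begin{theorem}\label{thm:digraph}
For every $t\ge1$ and $\eps>0$ there is $n_0$ such that every strongly $t$-connected $d$-regular digraph of order $n$, where $n_0\le n\le(g(t)-\eps)d$, is Hamiltonian. On the other hand, for every large $d$ divisible by $3$, there is a non-Hamiltonian strongly $t$-connected $d$-regular digraph of order at most $g(t)d+20$.
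\end{theorem}

Our proofs start from the decomposition of dense regular graphs into robust expanders~\cite{KLOS1}, in the directed form given in~\cite{LPY2}. The expanders must then be \emph{balanced}. Balancing path systems were constructed in~\cite{KLOS1,KLOS2,GL,LPY1,LPY2}, in the last of these by a flow argument. We need more flexibility, because the few edges supplied by connectivity may lie anywhere and the balancing edges must keep out of their way. We obtain it from an idea that Letzter, Methuku and Sudakov~\cite{LMS} introduced for packing bipartite graphs in dense regular graphs. They move vertices of large degree between expanders, while deleting edges from an auxiliary graph so that an identity coming from regularity is preserved. Their argument balances the expanders up to an additive constant. We add a rounding step that makes it exact.

\subsection{Organisation of the paper}

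Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:tools} states the results that we use. The two key lemmas, for balancing and for connecting expanders, are proved in Sections~\ref{sec:balance} and~\ref{sec:connect}. They are combined in Section~\ref{sec:proof} to prove the Hamiltonicity statements. The non-Hamiltonian examples are in Section~\ref{sec:examples}.

\subsection{Notation}

Digraphs have no loops or parallel edges, and paths and cycles are directed. An edge $uv$ has \emph{tail} $u$ and \emph{head} $v$. A \emph{matching} is a set of vertex-disjoint edges, and a \emph{linear forest} is a union of vertex-disjoint paths. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

A \emph{frame} of a digraph $G$ is a pair of partitions $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of $V(G)$. The elements of $[k]=\{1,\dots,k\}$ are its \emph{classes}. A vertex $v\in V_{ij}:=A_i\cap B_j$ has \emph{out-class} $\alpha(v)=i$ and \emph{in-class} $\beta(v)=j$. An edge $uv$ is a \emph{cross edge} if $\alpha(u)\ne\beta(v)$. We write $G[A_i,B_i]$ for the undirected bipartite graph on disjoint copies of $A_i$ and $B_i$ whose edges are the edges of $G$ from $A_i$ to $B_i$.

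\section{Sketch of the proof of Theorem~\ref{thm:oriented}}\label{sec:sketch}

A dense regular digraph has a frame with few cross edges in which every $G[A_i,B_i]$ is an expander. Suppose that $|A_i|=|B_i|$ for all $i$. Then $G$ is Hamiltonian as soon as the non-empty sets $V_{ij}$ join up all the classes. The large sets $V_{ij}$ already join the classes into at most three \emph{blocks}, which are the pieces mentioned above. So we look for a small linear forest whose contraction equalises $|A_i|$ and $|B_i|$ and also links the blocks.

\subsection{Balancing the expanders}

Regularity gives
\begin{equation}\label{eq:identity}
\#\{\text{cross edges with tail in }A_i\}-\#\{\text{cross edges with head in }B_i\}=d(|A_i|-|B_i|).
\end{equation}
Hence a $1/d$ fraction of the cross edges would balance the frame. If no vertex lies in many cross edges, then such edges can be chosen greedily, avoiding any given bounded set of vertices. The procedure of~\cite{LMS} reduces the number of vertices of large degree to a constant. We then round a flow to decide where those vertices go, and how many edges $q_{ij}$ from $A_i$ to $B_j$ to use.

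\subsection{Connecting the expanders}

Regard each cross edge as an arc between two classes, and add $dq_{ij}$ \emph{virtual} arcs from $j$ to $i$. By~\eqref{eq:identity}, the resulting multidigraph $D$ is Eulerian. We may alter the balancing matching along any cycle of $D$ without losing balance. We need a cycle whose edges form a linear forest of $G$ containing a path from one block to another.

Suppose there are two blocks, and take $2k-1$ disjoint edges from the first to the second. Adding at most $k-1$ arcs of $D$ puts each of them on a cycle. Each added arc interferes with at most two of them, so one edge is left untouched. This is the source of the number $2k-1$. When $k\ge5$, the edges of the cycle that we find may contain a short cycle of $G$. We then reroute, using the fact that $D$ is Eulerian. The case of three blocks is handled directly.

\section{Lemmas and tools}\label{sec:tools}

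\subsection{Expanders in dense regular digraphs}

A bipartite graph with parts $A,B$ and $m$ vertices in total is a \emph{robust $(\nu,\tau)$-expander} if, for every $S\subseteq A$ with $\tau|A|\le|S|\le(1-\tau)|A|$, at least $|S|+\nu m$ vertices of $B$ have at least $\nu m$ neighbours in $S$. The first result below is derived in~\cite{LPY2} from the structure theorem of~\cite{KLOS1}. The second rests on the Hamiltonicity of robust outexpanders~\cite{KOT}.

\begin{lemma}[Theorem 3.5 in~\cite{LPY2}]\label{lem:structure}
For all $c,\tau>0$ and every non-decreasing $\varphi:(0,1)\to(0,1)$ there is $n_0$ such that the following holds. For every $d$-regular digraph $G$ of order $n\ge n_0$ with $d\ge cn$, there are $\rho,\nu$ with $1/n_0\le\rho\le\nu\le\tau$, $\rho\le\varphi(\nu)$ and $1/n_0\le\varphi(\rho)$, and a frame with $k\le n/(d-2\rho n)$ classes, such that for all $i,j\in[k]$:
\begin{enumerate}[label=\rm(E\arabic*)]
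\item\label{E1} $G[A_i,B_i]$ is a robust $(\nu,\tau)$-expander with minimum degree at least $d/k$;
\item\label{E2} $\big||A_i|-|B_i|\big|\le2\rho n$;
\item\label{E3} all but at most $2\rho n$ vertices of $V_{ij}$ have at least $d-2\rho n$ out-neighbours in $B_i$ and at least $d-2\rho n$ in-neighbours in $A_j$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Special case of Lemma 4.1 in~\cite{LPY2}]\label{lem:ham}
Let $1/m\ll\nu\le\tau\ll\delta<1$. Suppose that a digraph $G$ has a frame in which, for every $i$, we have $|A_i|=|B_i|\ge m$ and $G[A_i,B_i]$ is a robust $(\nu,\tau)$-expander with minimum degree at least $\delta|A_i|$. If the graph on $[k]$ that joins $i$ and $j$ whenever $V_{ij}\cup V_{ji}\ne\emptyset$ is connected, then $G$ is Hamiltonian.
\end{lemma}

\subsection{Rounding flows}

\begin{lemma}\label{lem:round}
Let $x$ be a non-negative function on the arcs of a digraph whose net outflow at every vertex is an integer. Let $T$ be a set of arcs with $\sum_{a\in T}x(a)<1$. Then there is an integer-valued function $y$ with the same net outflows such that $\lfloor x\rfloor\le y\le\lceil x\rceil$ and $y$ vanishes on $T$.
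\end{lemma}

\begin{proof}
Incidence matrices of digraphs are totally unimodular (see~\cite{Sch}). So $x$ is a convex combination of integer-valued functions $y$ with the same net outflows and $\lfloor x\rfloor\le y\le\lceil x\rceil$. One of them has $\sum_{a\in T}y(a)<1$.
\end{proof}

\section{Exact balancing of the expanders}\label{sec:balance}

Our first key lemma modifies a frame slightly, so that it can be balanced exactly by a matching that avoids any prescribed small set.

\begin{lemma}\label{lem:balance}
Let $1/n\ll\rho\ll\delta\ll c,1/k$. Let $G$ be a $d$-regular digraph of order $n$ with $d\ge cn$, given with a frame that has $k$ classes and at most $\rho n^2$ cross edges. Then there are a new frame $(A_i,B_i)_{i\in[k]}$ and non-negative integers $q_{ij}$, with $q_{ii}=0$, satisfying the following.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} At most $\sqrt\rho\,n$ vertices have changed their out-class or in-class. A vertex whose out-class has changed to $i$ has at least $\delta n$ out-neighbours in $B_i$. A vertex whose in-class has changed to $i$ has at least $\delta n$ in-neighbours in $A_i$.
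\item\label{B2} $\sum_j(q_{ij}-q_{ji})=|A_i|-|B_i|$ for every $i$, and $\sum_{i,j}q_{ij}\le\sqrt\rho\,n$.
\item\label{B3} For every set $W$ of at most $20$ vertices, $G-W$ has a matching consisting of exactly $q_{ij}$ edges from $A_i$ to $B_j$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1/(100k^4)$. Throughout, $A_i$ and $B_i$ refer to the current frame.

\subsection{Moving vertices of large degree}

This step is the procedure of~\cite[Section 4.1]{LMS}, adapted to digraphs. We maintain a set $H$ of cross edges such that
\begin{equation}\label{eq:inv}
\sum_{v\in A_i}\big(d-d_H^+(v)\big)=\sum_{v\in B_i}\big(d-d_H^-(v)\big)\qquad\text{for every }i\in[k].
\end{equation}
Initially $H$ consists of all cross edges, and both sides of~\eqref{eq:inv} count the edges from $A_i$ to $B_i$.

Suppose that $H$ has at least $d$ edges from $A_i$ to $B_j$, and that some vertex $v$ is the tail of $h\ge\theta d$ of them. Let $r=d-d_H^+(v)$. Delete from $H$ these $h$ edges and $r$ further edges from $A_i$ to $B_j$; this is possible as $r\le d-h$. Then move $v$ from $A_i$ to $A_j$.

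For class $i$, the left-hand side of~\eqref{eq:inv} loses $r$ with $v$ and regains $r$ from the deleted edges, and the right-hand side does not change. For class $j$, both sides grow by $r+h$. The other classes are unaffected. So~\eqref{eq:inv} still holds, and $H$ still consists of cross edges. If instead $v$ is the head of at least $\theta d$ of the edges, we perform the symmetric operation, moving $v$ from $B_j$ to $B_i$.

Repeat these operations for as long as possible. Each deletes at least $\theta d$ edges, so there are at most $\rho n^2/(\theta d)\le\sqrt\rho\,n/2$ of them. Now let $Z^+$ be the set of vertices with at least $\theta d$ edges of $H$ into a single set $B_j$. Let $Z^-$ be the set of vertices with at least $\theta d$ edges of $H$ from a single set $A_i$. Since the procedure has stopped, such vertices arise only from pairs $(A_i,B_j)$ with fewer than $d$ edges of $H$. Hence $|Z^+|,|Z^-|\le k^2/\theta$.

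\subsection{Placing the remaining vertices of large degree}

Consider a network whose nodes are the $k$ classes, a node $z^+$ for each $z\in Z^+$, and a node $z^-$ for each $z\in Z^-$. It has $s\le k+2k^2/\theta$ nodes. We say that an edge $uv\in H$ starts at the node $u^+$ if $u\in Z^+$, and at the node $\alpha(u)$ otherwise. It ends at $v^-$ if $v\in Z^-$, and at $\beta(v)$ otherwise. Define a flow $x$ by sending $1/d$ along each edge of $H$, and in addition
\[
1-d_H^+(z)/d\ \text{ from }z^+\text{ to }\alpha(z)\quad(z\in Z^+),\qquad
1-d_H^-(z)/d\ \text{ from }\beta(z)\text{ to }z^-\quad(z\in Z^-).
\]
Write $x(a,b)$ for the total sent from node $a$ to node $b$. Each $z^+$ has outflow $1$ and no inflow, and each $z^-$ has inflow $1$ and no outflow. By~\eqref{eq:inv}, the net outflow at class $i$ is $|A_i\setminus Z^+|-|B_i\setminus Z^-|$.

Call a pair $(a,b)$ \emph{thin} if $a$ and $b$ are both classes and $x(a,b)<1/(2k^2)$, or if they are not both classes and $x(a,b)<1/(2s^2)$. The thin pairs carry less than $1$ in total. Let $y$ be the integer flow given by Lemma~\ref{lem:round}, vanishing on the thin pairs.

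Every pair $(u^+,v^-)$ is thin, since it carries at most $1/d$. So in $y$ each node $z^+$ sends its unit to some class $j$. Either $j=\alpha(z)$, or $z$ has at least $d/(2s^2)$ out-neighbours in $B_j$. We make $j$ the out-class of $z$. Likewise each $z^-$ receives its unit from some class, which we make the in-class of $z$. This is the final frame, and we set $q_{ij}=y(i,j)$.

At most $\sqrt\rho\,n$ moves were made in total. Each moved vertex had at least $\min\{\theta d,d/(2s^2)\}\ge2\delta n$ neighbours of the required kind when it was last moved. This gives~\ref{B1}. The equality in~\ref{B2} is the condition on the net outflow of $y$ at class $i$. If $q_{ij}>0$ then $x(i,j)\ge1/(2k^2)$, and so
\begin{equation}\label{eq:q}
q_{ij}\le x(i,j)+1\le3k^2x(i,j).
\end{equation}
Hence $\sum q_{ij}\le3k^2\rho n^2/d\le\sqrt\rho\,n$, which completes~\ref{B2}.

\subsection{Finding the matching}

Let $H_{ij}$ be the set of edges of $H$ that start at class $i$ and end at class $j$ in the network. It has $x(i,j)d$ edges. Their tails are outside $Z^+$ and their heads are outside $Z^-$, so they go from $A_i$ to $B_j$ in the final frame. For the same reason, every vertex lies in fewer than $2\theta d$ of them.

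As in~\cite{LMS}, take the pairs with $q_{ij}>0$ in increasing order of $x(i,j)$, and choose $q_{ij}$ edges of $H_{ij}$ greedily. While we treat $(i,j)$, the number of vertices that are in $W$ or already used is at most
\[
20+2k^2\cdot3k^2x(i,j)\le46k^4x(i,j),
\]
by~\eqref{eq:q} and $x(i,j)\ge1/(2k^2)$. These vertices meet at most $92k^4\theta\,x(i,j)d<|H_{ij}|$ edges of $H_{ij}$. So a further edge is always available, which proves~\ref{B3}.
\end{proof}

Given the frame and the numbers $q_{ij}$ from Lemma~\ref{lem:balance}, define a multidigraph $D$ on $[k]$ as follows. Each cross edge $uv$ is a \emph{real} arc from $\alpha(u)$ to $\beta(v)$. For all $i,j$ there are also $dq_{ij}$ \emph{virtual} arcs from $j$ to $i$. By~\eqref{eq:identity} and~\ref{B2}, every class has equal in- and out-degree in $D$. Consequently:
\begin{enumerate}[label=\rm(D)]
\item\label{D} every set of classes is entered and left by equally many arcs, and every arc lies on a cycle of $D$.
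\end{enumerate}
To distinguish them from cycles of $G$, we call the cycles of $D$ \emph{rings}. For a set $K$ of arcs, $E(K)$ denotes its set of real arcs, viewed as edges of $G$. A ring $K$ leaves and enters each class at most once, so no two edges of $E(K)$ have the same tail or the same head. Thus $E(K)$ is a union of vertex-disjoint paths and cycles.

\section{Connecting two blocks}\label{sec:connect}

In this section we assume that there are partitions $[k]=I\cup J$ and $V(G)=X\cup Y$ with the following properties. Both classes of every vertex of $X$ lie in $I$, both classes of every vertex of $Y$ lie in $J$, and no virtual arc joins $I$ and $J$. We call an edge from $X$ to $Y$ an \emph{$XY$-edge}, and similarly for $YX$-edges.

A ring $K$ is \emph{connecting} if some component of $E(K)$ is a path with one end in $X$ and the other in $Y$. It is \emph{good} if it is connecting and $E(K)$ contains no cycle. Our second key lemma is the following. Of the properties of $D$, its proof uses only~\ref{D}.

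\begin{lemma}\label{lem:connect}
Suppose that $k\le3$, or that $G$ is oriented and $k\le6$. If $G$ has a matching $N$ of $2k-1$ edges from $X$ to $Y$, then $D$ has a good ring.
\end{lemma}

\begin{proof}
Suppose that there is no good ring. We say that an edge \emph{obstructs} $uv\in N$ if its head is $u$ or its tail is $v$. A $YX$-edge obstructs at most two edges of $N$, and an edge inside $X$ or inside $Y$ obstructs at most one. An $XY$-edge obstructs none, and by convention neither does a virtual arc. If a ring $K$ contains $p\in N$ and no arc of $K$ obstructs $p$, then $p$ is a component of $E(K)$, so $K$ is connecting.

\subsection{Finding a connecting ring}

We build a set $R$ of arcs, starting from $R=\emptyset$. Suppose that some $p\in N$ joins two different strong components of the digraph on $[k]$ with arc set $N\cup R$. Contract these strong components in $D$. By~\ref{D}, the arc $p$ lies on a cycle of the contracted multidigraph, of length $\ell$ say. Add the other $\ell-1$ arcs of this cycle to $R$. The number of strong components falls by at least $\ell-1$.

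When this process ends, $|R|\le k-1$ and every edge of $N$ lies on a ring in $N\cup R$. At most $2k-2$ edges of $N$ are obstructed by arcs of $R$. Hence a connecting ring exists.

Let $K$ be any connecting ring. It has equally many $XY$-edges and $YX$-edges, and so does every cycle of $G$. Therefore the components of $E(K)$ include both a path from $X$ to $Y$ and a path from $Y$ to $X$. Since $K$ is not good, they also include a cycle. So $K$ has at least four arcs, and at least five if $G$ is oriented. We conclude that $G$ is oriented, $k\in\{5,6\}$, and
\begin{equation}\label{eq:five}
\text{every connecting ring has at least five arcs.}
\end{equation}

Let $C$ be a shortest connecting ring, with $\ell\in\{5,6\}$ arcs. Then $E(C)$ contains exactly one cycle $Z$. The other arcs of $C$ are one $XY$-edge $e$, one $YX$-edge $e'$, and at most one more arc, which does not join $I$ and $J$. Label the classes of $C$ as $c_1,\dots,c_\ell$ in order, so that $e$ goes from $c_\ell$ to $c_1$. We write $C[a,b]$ for the path $c_a\dots c_b$ in $C$.

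An edge of $N$ that is obstructed by $Z$ has a vertex on $Z$, so there are at most $|Z|$ such edges. Hence the arcs of $C$ obstruct at most $\ell$ edges of $N$. Let $U$ be the set of the other edges of $N$, so
\[
|U|\ge2k-1-\ell.
\]
Let $U_0$ be the set of edges of $U$ that join two classes of $C$. An edge $p\in U_0$ forms a connecting ring together with a path in $C$. By the minimality of $C$, this ring is obtained from $C$ by replacing one $XY$-edge with $p$. It is not good, so it still contains $Z$, and the replaced edge is $e$. Thus every edge of $U_0$ goes from $c_\ell$ to $c_1$.

\subsection{Rerouting when the ring visits every class}

Suppose that $\ell=k$. Then $|U_0|=|U|\ge4$. Choose an edge $z$ of $Z$ that is not an $XY$-edge, say from $c_j$ to $c_{j+1}$. At least four arcs enter $\{c_1,\dots,c_j\}$. So by~\ref{D} there is an arc $h\ne z$ from $c_a$ to $c_b$ with $a\le j<b$.

Choose $p\in U_0$ not obstructed by $h$. The ring formed by $p$, $C[1,a]$, $h$ and $C[b,\ell]$ is connecting. By the minimality of $C$, the arc $h$ goes from $c_j$ to $c_{j+1}$, so it is not an $XY$-edge.

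This ring is not good, so $h$ closes into a cycle some path of $E(C)\setminus\{e,z\}$ with at least two edges. That path is not $Z-z$, because $h\ne z$. So it consists of $e'$ and the extra arc of $C$, and it runs from $Y$ to $X$. Then $h$ is an $XY$-edge, a contradiction.

\subsection{Rerouting when the ring misses a class}

It remains to consider $k=6$ and $\ell=5$. Now $Z$ is a triangle, the components of $E(C)$ are $Z$, $e$ and $e'$, and $|U|\ge6$. Let $w$ be the class that is not on $C$. Reversing all edges and arcs and exchanging $X$ with $Y$ preserves our assumptions, so we may assume that $w\in I$. Then every edge of $U\setminus U_0$ leaves $w$.

Every path with at least two edges in $E(C)$ lies in $Z$, and the only edge that closes it into a cycle is the third edge of $Z$. As $G$ is oriented, it follows that adding one edge to $E(C)$ creates no new cycle. Since no ring is good, we obtain the following.
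\begin{enumerate}[label=$(*)$]
\item\label{star} If a ring consists of an edge $p\in U$, some arcs of $C$, and at most one further arc, which does not obstruct $p$, then it contains $Z$.
\end{enumerate}
Let $C[\lambda,\mu]$ be the shortest subpath of $C[1,5]$ that contains all three edges of $Z$. Note that $\mu\ge4$. The next two claims hold for every connecting ring of length five whose missing class lies in $I$.

\begin{claim}\label{cl:U0}
$|U_0|\le3$.
\end{claim}

\begin{proof}
Suppose that $|U_0|\ge4$. Call an arc outside $C$ a \emph{shortcut} if it goes from $c_a$ to $c_b$, where $a<b$ and $C[a,b]$ contains an edge of $Z$. A shortcut, together with an edge of $U_0$ that it does not obstruct, would contradict~\ref{star}. So there are no shortcuts.

The edges of $U_0$ enter both $\{c_1,\dots,c_\lambda\}$ and $\{c_1,\dots,c_{\mu-1},w\}$, and only one arc of $C$ leaves each of these sets. By~\ref{D}, each set is left by another arc, and this arc is not a shortcut. So there is an arc $h$ from $c_a$ to $w$ with $a\le\lambda$, and an arc $h'$ from $w$ to $c_b$ with $b\ge\mu$.

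As $w\in I$, the arc $h'$ is not a $YX$-edge. Hence $h$ and $h'$ together obstruct at most three edges. Choose $p\in U_0$ obstructed by neither. The ring formed by $p$, $C[1,a]$, $h$, $h'$ and $C[b,5]$ is connecting. It contains no edge of $Z$, so it has at most four arcs. This contradicts~\eqref{eq:five}.
\end{proof}

\begin{claim}\label{cl:w}
Every arc $r$ that enters $w$ starts at some $c_j$ with $j\ge\mu$. Moreover, every edge of $U$ that is not obstructed by $r$ enters $c_1$.
\end{claim}

\begin{proof}
Let $r$ start at $c_j$. By Claim~\ref{cl:U0} we have $|U\setminus U_0|\ge3$, so some $p\in U\setminus U_0$ is not obstructed by $r$. For any such $p$, the arcs $r$ and $p$ form a ring together with a path in $C$. By~\ref{star}, this path contains $Z$. The rest of $C$ is a non-empty path from $c_j$ to the class entered by $p$, and it uses only $e$ and $e'$. That class lies in $J$, so the last arc of this path is $e$. Therefore $p$ enters $c_1$ and $j\ge\mu$. The edges of $U_0$ enter $c_1$ as well.
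\end{proof}

At least three arcs leave $w$, so at least three enter it. By Claim~\ref{cl:w}, two of them, $r_1$ and $r_2$, start at the same class $c_j$, where $j\ge\mu$. Also by Claim~\ref{cl:w}, at least four edges of $U$ enter $c_1$, and they start at $c_5$ or $w$. So by~\ref{D} some arc $h$ outside $C$ leaves $\{c_1,\dots,c_{\mu-1}\}$. It does not enter $w$, so it goes from $c_a$ to $c_b$ with $a<\mu\le b$.

We claim that $b\le j$. Otherwise $j=\mu=4$ and $b=5$. Take $p\in U\setminus U_0$ not obstructed by $r_1$. Then $p$, $C[1,4]$ and $r_1$ form a connecting ring of length five that misses the class $c_5\in I$. Claim~\ref{cl:w}, applied to this ring, shows that every arc entering $c_5$ starts at $c_4$ or $w$. This contradicts the existence of $h$.

Let $P$ be the path in $D$ formed by $C[1,a]$, $h$ and $C[b,j]$. It omits an edge of $Z$, so $E(P)$ is a linear forest. A cycle in $E(P\cup\{r_i\})$ must contain both $h$ and $r_i$, because a single edge added to $E(C)$ creates no new cycle. In that case $r_i$ joins the last vertex to the first vertex of the component of $E(P)$ containing $h$. This can hold for at most one of $r_1$ and $r_2$. Let $r$ be one for which it fails.

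Since $|U|\ge6$, some $p\in U$ is obstructed by neither $h$ nor $r$. If $p\in U_0$, then the ring formed by $p$, $C[1,a]$, $h$ and $C[b,5]$ contradicts~\ref{star}. Otherwise $p$ goes from $w$ to $c_1$, and $p$, $P$ and $r$ form a good ring. This contradiction proves Lemma~\ref{lem:connect}.
\end{proof}

\section{Hamilton cycles in dense regular digraphs}\label{sec:proof}

We now prove the Hamiltonicity statements of Theorems~\ref{thm:oriented}, \ref{thm:well} and~\ref{thm:digraph} together. Let $G$ satisfy the hypotheses of one of them, so that $n\le7d$. Choose $\tau\ll\delta\ll1$ with $\tau\ll\eps$. Lemma~\ref{lem:structure} gives constants
\[
1/n\ll\rho\ll\nu\le\tau
\]
and a frame $(A_i^0,B_i^0)$ with $k\le7$ classes that satisfies \ref{E1}--\ref{E3}. Write $V_{ij}^0=A_i^0\cap B_j^0$. Join two classes $i$ and $j$ if $|V^0_{ij}|\ge\nu n$ or $|V^0_{ji}|\ge\nu n$. The components of the resulting graph on $[k]$ are called \emph{blocks}.

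By~\ref{E3}, there are at most $100\rho n^2$ cross edges. Apply Lemma~\ref{lem:balance}, with $100\rho$ in place of $\rho$, to obtain a frame $(A_i,B_i)$, numbers $q_{ij}$ and the multidigraph $D$. From now on $\alpha$ and $\beta$ refer to this frame. By~\ref{E1} and~\ref{B1}, each $G[A_i,B_i]$ has minimum degree at least $\delta n$.

We will use the following consequence of K\H{o}nig's theorem. If $G$ is strongly $t$-connected and $t\le|S|\le n-t$, then there is a matching of $t$ edges leaving $S$, and a matching of $t$ edges entering $S$.

\subsection{A criterion for Hamiltonicity}

Call a set $K$ of at most six arcs of $D$ \emph{admissible} if it enters and leaves each class equally often, it has no two parallel virtual arcs, and $E(K)$ is a linear forest. The empty set and every good ring are admissible.

Let $K$ be admissible and let $W$ be a set of at most three vertices, which we call \emph{protected}. Take the matching given by~\ref{B3} that avoids $W$ and the vertices of $E(K)$. For each virtual arc of $K$ from $j$ to $i$, remove from it one edge from $A_i$ to $B_j$. Call the remaining matching $M$, and let $Q=E(K)\cup M$.

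We view $Q$ as a spanning linear forest, whose components include single vertices. Its \emph{link graph} has vertex set $[k]$, and for each path of $Q$, from $u$ to $v$ say, it has an edge between $\beta(u)$ and $\alpha(v)$.

\begin{claim}\label{cl:criterion}
Each block induces a connected subgraph of the link graph. If the link graph is connected, then $G$ is Hamiltonian.
\end{claim}

\begin{proof}
Only $O(\sqrt\rho\,n)$ vertices have changed a class or lie on an edge of $Q$. So every set $V^0_{ij}$ of size at least $\nu n$ contains a vertex that has done neither. This proves the first statement.

Contract each path of $Q$, from $u$ to $v$ say, to a vertex that inherits the in-edges and in-class of $u$, and the out-edges and out-class of $v$. Delete any loops. The effect on the frame is to remove the tails of the edges of $Q$ from the sets $A_i$, and their heads from the sets $B_i$. By~\ref{B2} and the admissibility of $K$, the two sets of each class now have the same size.

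The bipartite graph of class $i$ arises from $G[A_i^0,B_i^0]$ by adding and deleting $O(\sqrt\rho\,n)$ vertices, and deleting at most one further edge at each vertex. Since $\rho\ll\nu$, it is a robust $(\nu/2,2\tau)$-expander, and its minimum degree is at least $\delta n/2$. If the link graph is connected, then Lemma~\ref{lem:ham} gives a Hamilton cycle in the contracted digraph. It expands to a Hamilton cycle of $G$.
\end{proof}

\subsection{Counting blocks and classes}

Define the \emph{weight} of a block with $s$ classes to be $s$ in the setting of Theorem~\ref{thm:digraph}. In the setting of Theorems~\ref{thm:oriented} and~\ref{thm:well}, define it to be $2$ if $s=1$, to be $8/3$ if $s=2$, and to be $s$ if $s\ge3$.

\begin{claim}\label{cl:weight}
The total weight of the blocks is at most $n/d+O(\nu)$.
\end{claim}

\begin{proof}
We write $\approx$ and $\gtrsim$ for equality and inequality up to an error of $O(\nu n)$. It suffices to show that a block $I$ of weight $\omega$ satisfies $\sum_{i\in I}|A_i^0|\gtrsim\omega d$. By~\ref{E1} and~\ref{E3}, some vertex of $B_i^0$ has at least $d-2\rho n$ in-neighbours in $A_i^0$. Hence $|A_i^0|\gtrsim d$, which settles the blocks whose weight is their number of classes.

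Now let $G$ be oriented. The in- and out-neighbourhoods of a vertex are then disjoint, so~\ref{E3} shows that
\begin{equation}\label{eq:2d}
|B_i^0\cup A_j^0|\gtrsim2d\qquad\text{whenever }|V^0_{ij}|>2\rho n.
\end{equation}
Put $v_{ij}=|V^0_{ij}|$, and recall that $v_{ij}\approx0$ if $i$ and $j$ lie in different blocks. If $I=\{i\}$, then $v_{ii}\approx|A_i^0|\gtrsim d$, and~\eqref{eq:2d} gives $v_{ii}\gtrsim2d$.

Suppose that $I=\{1,2\}$, and let $\sigma=v_{11}+v_{12}+v_{21}+v_{22}$. By~\ref{E2} we have $v_{12}\approx v_{21}$. One of these two numbers is at least $\nu n$, so~\eqref{eq:2d} gives
\[
\sigma-v_{12}\approx\sigma-v_{21}\gtrsim2d.
\]
We also have $\sigma-v_{22}\gtrsim2d$. This follows from~\eqref{eq:2d} if $v_{11}>2\rho n$, and from $v_{21}\approx v_{12}\approx|A_1^0|\gtrsim d$ otherwise. Similarly $\sigma-v_{11}\gtrsim2d$. Adding the four inequalities gives $3\sigma\gtrsim8d$.
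\end{proof}

Since $\nu\ll\eps$, the total weight is strictly smaller than $f(t)$, $14/3$ or $g(t)$, according to the theorem being proved. In particular there are at most three blocks. If there is only one, then Claim~\ref{cl:criterion} with $K=\emptyset$ shows that $G$ is Hamiltonian.

\subsection{Two blocks}

Let the blocks be $I$ and $J$. If some vertex has one class in $I$ and the other in $J$, protect it and take $K=\emptyset$. The link graph is then connected. So we may assume that $V(G)=X\cup Y$ as in Section~\ref{sec:connect}. If $q_{ij}>0$ for classes $i$ and $j$ in different blocks, then $K=\emptyset$ again gives a connected link graph. So we may also assume that no virtual arc joins $I$ and $J$. By Claim~\ref{cl:criterion}, it now suffices to find a good ring.

For oriented graphs, the least total weight of two blocks with $k=2,3,4,5,6$ classes in total is
\[
2+2,\qquad2+\tfrac83,\qquad2+3,\qquad\tfrac83+3,\qquad3+3
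\]
respectively. In each case this equals $f(2k-2)$. For $k=7$ the weight is at least $7$. So in Theorem~\ref{thm:oriented} we have $k\le6$ and $f(2k-2)<f(t)$, which gives $t\ge2k-1$. In Theorem~\ref{thm:digraph} we have $k<g(t)$, which gives $k\le3$ and $t\ge2k-1$. In both cases there is a matching of $2k-1$ edges from $X$ to $Y$, and Lemma~\ref{lem:connect} provides a good ring.

In Theorem~\ref{thm:well} the total weight is less than $14/3$, so $k=2$. A vertex-disjoint $XY$-edge and $YX$-edge then form a good ring.

\subsection{Three blocks}

This case cannot occur in Theorem~\ref{thm:well}. In the other two theorems, the bound on the weight forces $k=3$ and $t\ge5$. We use only that $G$ is strongly $5$-connected.

Call a vertex $v$ \emph{mixed} if $\alpha(v)\ne\beta(v)$. Let $\Gamma$ be the graph on $\{1,2,3\}$ in which $i$ and $j$ are adjacent if some mixed vertex has classes $i$ and $j$, or if $q_{ij}+q_{ji}>0$.

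\medskip\noindent\textbf{Case 1: $\Gamma$ is connected.}
Take $K=\emptyset$, and protect one mixed vertex for each pair of classes that has one. Then the two classes of any vertex of $G$ lie in the same component of the link graph. An edge $uv\in M$ links $\beta(u)$ to $\alpha(v)$, so $\alpha(u)$ and $\beta(v)$ also lie in the same component. Thus the link graph is connected.

\medskip\noindent\textbf{Case 2: $\Gamma$ has no edges.}
Here $A_i=B_i$ for every $i$. Call $(i,j)$ \emph{strong} if there is a matching of three edges from $A_i$ to $A_j$. Five disjoint edges leave each $A_i$, and five enter it. So every class is the first entry of a strong pair and the second entry of a strong pair.

Suppose that $\{i,j,l\}=\{1,2,3\}$, that $(i,j)$ and $(j,l)$ are strong, and that there is an edge from $A_l$ to $A_i$. We can greedily extend this edge to a matching $K$ by an edge from $A_i$ to $A_j$ and an edge from $A_j$ to $A_l$. Then $K$ is admissible and the link graph is connected.

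Otherwise the strong pairs contain no directed triangle. So after relabelling, $(1,2)$, $(2,1)$, $(1,3)$ and $(3,1)$ are strong, and there is no edge in either direction between $A_2$ and $A_3$. Each of these four pairs then has a matching of five edges. Choose one edge for each pair, in the order listed. Each must avoid at most four previously used vertices, so we obtain a matching $K$. Again $K$ is admissible and the link graph is connected.

\medskip\noindent\textbf{Case 3: $\Gamma$ has exactly one edge, say $12$.}
Here $A_3=B_3$, and no virtual arc meets class $3$. Take a matching $N$ of five edges leaving $A_3$ and a matching $N'$ of five edges entering $A_3$. We may assume that three edges of $N$ have their heads in $B_1$. We distinguish two situations.
\begin{enumerate}[label=(\alph*)]
\item There is an edge from $A_1$ to $A_3$. Let $F'$ consist of this edge, and let $F$ consist of three edges of $N$ with heads in $B_1$.
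\item There is no such edge. Then all edges of $N'$ have their tails in $A_2$. If there is an edge from $A_3$ to $B_2$, then reversing all edges and exchanging classes $1$ and $2$ puts us in situation (a). So assume that there is none. Then all edges of $N$ have their heads in $B_1$. By~\ref{D}, some arc $h$ leaves class $1$, and it must enter class $2$. Choose $F\subseteq N$ and $F'\subseteq N'$ with three edges each, all vertex-disjoint from $h$ if $h$ is real.
\end{enumerate}
We will choose vertex-disjoint edges $p\in F$ and $p'\in F'$. Together with $h$ in situation (b), they form an admissible ring $K$. Let $y$ be the head of $p$ and let $x$ be the tail of $p'$. In the link graph, class $3$ is adjacent to $\alpha(y)$ and to $\beta(x)$. So the link graph is connected if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\alpha(y)\ne\beta(x)$.
\item Some mixed vertex lies on no edge of $E(K)$. We then protect it.
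\item There are no mixed vertices and $K$ has no virtual arc. An edge of $M$ then links classes $1$ and $2$.
\end{enumerate}

Suppose first that some $p'\in F'$ has a tail $x$ with $\beta(x)=2$. Then $x$ is not the head of an edge of $F$, so two edges of $F$ are disjoint from $p'$. If one of them has a head $y$ with $\alpha(y)=1$, choose it as $p$, and (i) holds. Otherwise both have mixed heads. Choose either of them as $p$, and (ii) holds.

Now suppose that all tails of edges of $F'$ have in-class $1$. Choose any $p'\in F'$ and any $p\in F$ disjoint from it. In situation (a), the vertex $x$ is not mixed. Then (i) holds if $y$ is mixed, and (ii) or (iii) holds if it is not. In situation (b), the three tails of the edges of $F'$ are mixed, and at most two of them lie on edges of $E(K)$. So (ii) holds.

\medskip
In every case Claim~\ref{cl:criterion} shows that $G$ is Hamiltonian. This proves the Hamiltonicity statements of all three theorems.\qed

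\section{Non-Hamiltonian examples}\label{sec:examples}

Fix $t$, and let $d=3m$ be large. We assemble the examples from five $d$-regular \emph{pieces}. Each comes with a frame that has no cross edges, so $|A_i|=|B_i|$ for each of its classes.
\begin{itemize}
\item $T_1$ is the tournament on $\mathbb Z_{2d+1}$ with the edges from $x$ to $x+1,\dots,x+d$. It has one class.
\item $T_2$ has two classes, with $|V_{11}|=|V_{22}|=2m+1$ and $|V_{12}|=|V_{21}|=2m$. It contains all edges from each set to the next in the cyclic sequence $V_{11},V_{21},V_{22},V_{12}$. Each of $V_{11}$ and $V_{22}$ induces a regular tournament. Between $V_{12}$ and $V_{21}$ there is an $(m-1)$-regular oriented bipartite graph. The order of $T_2$ is $8d/3+2$.
\item $T_3$ consists of three sets $A_1,A_2,A_3$ of size $d$, with all edges from $A_i$ to $B_i:=A_{i+1}$, indices taken modulo $3$. It has three classes.
\item $S_1$ is the complete digraph of order $d+1$. It has one class.
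\item $S_2$ is the complete bipartite digraph with parts $A_1=B_2$ and $A_2=B_1$ of size $d$. It has two classes.
\end{itemize}
The pieces $T_1$, $T_2$ and $T_3$ are oriented. Every piece contains a spanning complete blow-up of a directed cycle with parts of size at least $m$; for $T_1$, use six intervals. Consequently, each piece stays strongly connected after deleting boundedly many vertices and boundedly many edges at each vertex.

\subsection{Two pieces joined along a tree}

The case $k=2$ below is essentially the counterexample from~\cite{LPY1}. Take two disjoint pieces with $k$ classes in total. Take a tree on these $k$ classes, each of whose edges joins classes of different pieces. Every class has degree at most three in this tree.

To \emph{insert} a new vertex $u$ into class $i$, choose $d-1$ original edges from $A_i$ to $B_i$ with distinct tails and distinct heads. Replace each chosen edge $xy$ by $xu$ and $uy$, and add $u$ to both $A_i$ and $B_i$. For the oriented pieces we require the chosen edges to form a matching, so that no cycle of length two arises.

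We can insert six vertices into every class, using disjoint sets of edges. For $S_1$, $S_2$ and $T_3$, decompose the regular bipartite graph of the class into perfect matchings. For $T_1$, decompose the underlying complete graph into near-perfect matchings. For class $1$ of $T_2$, combine near-perfect matchings of $V_{11}$ with perfect matchings from $V_{12}$ to $V_{21}$, and treat class $2$ in the same way.

For each edge $ij$ of the tree, insert two vertices $u,u'$ into class $i$ and two vertices $v,v'$ into class $j$, and add the cycle $uvu'v'$ of length four. The resulting digraph $G$ is $d$-regular, and it is oriented if both pieces are. Let $X$ and $Y$ be the vertex sets of the two enlarged pieces. There are $2k-2$ disjoint edges from $X$ to $Y$, and the same number from $Y$ to $X$. Hence $G$ is strongly $(2k-2)$-connected.

Suppose that $G$ has a Hamilton cycle $C$. Consider an edge $ij$ of the tree, and let $I$ be the set of classes on one side of it. The sets $\bigcup_{l\in I}A_l$ and $\bigcup_{l\in I}B_l$ have the same size. So $C$ uses equally many edges from $\{uv,u'v'\}$ and from $\{vu',v'u\}$. It cannot use all four. Therefore it uses none of them, or two that form a path of length two.

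It follows that every maximal run of consecutive edges of $C$ between $X$ and $Y$ has length two. But $C$ contains an edge inside $X$ and an edge inside $Y$, and passing from one to the other requires a run of odd length. So $G$ is not Hamiltonian.

The choices of pieces in the following table give the examples for $t\le10$ in Theorem~\ref{thm:oriented} and for $t\le4$ in Theorem~\ref{thm:digraph}.
\[
\begin{array}{c|ccccc|cc}
\text{pieces} & T_1,T_1 & T_1,T_2 & T_1,T_3 & T_2,T_3 & T_3,T_3 & S_1,S_1 & S_1,S_2\\ \hline
\text{connectivity} & 2 & 4 & 6 & 8 & 10 & 2 & 4\\
\text{order} & 4d+6 & \frac{14d}3+11 & 5d+13 & \frac{17d}3+18 & 6d+20 & 2d+6 & 3d+9
\end{array}
\]
The second example is strongly $4$-connected, and hence strongly well-connected. This completes the proof of Theorem~\ref{thm:well}.

\subsection{Three pieces competing for one edge}

This construction adapts that of~\cite{Jung,JLZ}; the saving in the oriented case comes from $T_2$. Let $P$ be a copy of $T_2$, and let $R$ and $R'$ be copies of $T_1$. For digraphs, use $S_2$ and two copies of $S_1$ instead.

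In $P$, choose distinct vertices $x_1,\dots,x_d\in B_1$ and distinct vertices $y_1,\dots,y_d\in A_2$. In the oriented case choose the two sets to be disjoint, which is possible because $|B_1|=|A_2|=4m+1$ and $|B_1\cup A_2|=2d+2$. Fix a spanning $1$-regular subdigraph of $P$. In it, let $x_j^-\in A_1$ be the predecessor of $x_j$, and let $y_j^+\in B_2$ be the successor of $y_j$. Finally, choose a matching $a_1b_1,\dots,a_db_d$ in $R\cup R'$ with at least $\lfloor d/2\rfloor$ edges in each of $R$ and $R'$.

Add a new vertex $z$. For every $j\in[d]$, replace the edges
\[
x_j^-x_j,\quad y_jy_j^+,\quad a_jb_j\qquad\text{by the edges}\qquad zx_j,\quad y_jz,\quad x_j^-b_j,\quad a_jy_j^+.
\]
The resulting digraph is $d$-regular, and it is oriented if the pieces are. Its order is $20d/3+5$ in the oriented case and $4d+3$ otherwise. Each of $R$ and $R'$ is joined to $P$ by $\lfloor d/2\rfloor$ disjoint edges in each direction, so the digraph is strongly $t$-connected.

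All in-neighbours of vertices of $B_1$ lie in $A_1\cup\{z\}$, and this set has $|B_1|+1$ elements. So a Hamilton cycle would contain exactly one edge from $A_1\cup\{z\}$ to a vertex outside $B_1$. However, it must enter both $R$ and $R'$, and every edge entering either of them has its tail in $A_1$. Hence there is no Hamilton cycle. This completes the proofs of Theorems~\ref{thm:oriented} and~\ref{thm:digraph}.

\section{Concluding remarks}

Our theorems determine the critical order up to an error of $o(d)$, while the examples exceed the main term by only a constant. We have not determined the exact values. In particular, we leave open the question from~\cite{LPY1} of whether $n\le3d$ suffices for strongly well-connected regular digraphs. Lemma~\ref{lem:balance} is exact, so what remains is an analysis of digraphs whose blocks have nearly the least possible size.

\begin{qn}
Can the terms $\eps d$ in Theorems~\ref{thm:oriented}, \ref{thm:well} and~\ref{thm:digraph} be replaced by an absolute constant?
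\end{qn}

The number $2k-1$ in Lemma~\ref{lem:connect} cannot be lowered for any $k$, as the tree construction shows when it is applied to larger pieces. Our proof finds a connecting ring for every $k$, and the restriction on $k$ is needed only to remove short cycles of $G$ from it.

\begin{qn}
Does the conclusion of Lemma~\ref{lem:connect} hold for all $k$ and all digraphs $G$?
\end{qn}

\end{document}
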